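\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\ADE}{\mathrm{ADE}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
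\newtheorem{notn}[thm]{Notation}

\title[A short proof of the boundary theorem for $V_{22}$]{A short proof of the boundary theorem for K-moduli of prime Fano threefolds of genus twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaloghiros, Liu, Petracci and Zhao proved that the singular members of the K-moduli stack of $V_{22}$ form four divisors, the closures of Prokhorov's one-nodal families. We give a shorter proof, which uses neither moduli of K3 surfaces nor the K-moduli of any other family of Fano threefolds.

The main new step is a local computation with reflexive $1$-forms. It shows that every K-semistable Gorenstein Fano threefold of volume $22$ has unobstructed deformations. The open immersion of the moduli of Fano--K3 pairs into the moduli of K3 surfaces, on which the original proof rests, is recovered as a consequence.
\end{abstract}

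\maketitle
\tableofcontents

\section{Introduction}

K-stability provides each family of K-polystable Fano manifolds with a projective compactification; see \cite{Xu25}. The general theory says little about which singular varieties are added. For prime Fano threefolds of genus twelve, known as $V_{22}$, the boundary was described by Kaloghiros, Liu, Petracci and Zhao \cite{KLPZ26}, through a comparison with the moduli of anticanonical K3 surfaces.

The purpose of this paper is to prove their theorem by working on the threefolds themselves.

\subsection{K-moduli of $V_{22}$ and Fano--K3 pairs}

Let $\cM^\K_{3,22}$ be the stack of K-semistable $\bQ$-Fano threefolds of volume $22$. Let $\cM^\K$ be the closure in it, with reduced structure, of the locus of smooth $V_{22}$. Prokhorov \cite{Pro16} found four families of $V_{22}$ with a single node, and Denisova and Kaloghiros \cite{DK25} showed that each of them meets $\cM^\K$. These families account for the whole boundary.

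\begin{thm}[{\cite[Theorem 1.1]{KLPZ26}}]\label{thm:main}
Each singular member of $\cM^\K$ lies in the closure of the locus of one-nodal $V_{22}$. The singular members form a closed substack of pure codimension one with exactly four irreducible components, one for each of Prokhorov's families. A member of $\cM^\K$ whose singularities are isolated has at most nodes.
\end{thm}

Let $\cP^{\K,\ADE}$ be the stack of pairs $(X,S)$, where $X\in\cM^\K$ and $S\in|-K_X|$ is a K3 surface with ADE singularities. Let $\cF_{22}$ be the stack of polarized ADE K3 surfaces of degree $22$. In \cite{KLPZ26}, the open immersion below is a step towards Theorem \ref{thm:main}. We argue in the opposite direction.

\begin{thm}[{\cite[Theorem 1.2]{KLPZ26}}]\label{thm:pairs}
The morphism $\Phi\colon\cP^{\K,\ADE}\to\cF_{22}$ sending $(X,S)$ to $(S,-K_X|_S)$ is an open immersion. A surface in its image is either Brill--Noether general or lies on one of the four Noether--Lefschetz divisors attached to Prokhorov's families.
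\end{thm}

\subsection{Deformations of Fano threefolds of volume $22$}

Most of the simplification comes from the following result.

\begin{thm}\label{thm:unobstructed}
If $X$ is a K-semistable Gorenstein Fano threefold of volume $22$, then $\Ext^2(\Omega^1_X,\cO_X)=0$, and $\cM^\K_{3,22}$ is smooth at $X$. Consequently $\cM^\K$ is a smooth connected component of $\cM^\K_{3,22}$.
\end{thm}

Smoothness of the reduced stack $\cM^\K$ was obtained in \cite{KLPZ26} from the open immersion. That argument leaves open whether $\cM^\K$ meets the component of Mori--Mukai family 3.6. Theorem \ref{thm:unobstructed} shows that it does not.

\subsection{Outline of the proof}

Let $X\in\cM^\K$. By a theorem of Liu, $X$ has hypersurface singularities, and the one-dimensional part $C$ of its singular locus is a smooth curve of generically transversal $A_1$-singularities. A volume estimate shows that no component of $C$ is a line. The proof of Theorem \ref{thm:main} then has three steps.

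First, exterior differentiation embeds $\Omega^{[1]}_X/\Omega^1_X$ into $T_C\otimes\omega_X$. It follows that the obstruction space of $X$ has dimension at most $h^0(C,T_C\otimes\omega_X^2)$. This number is zero because $C$ contains no line. Thus no small deformation of $X$ can leave $\cM^\K$.

Second, let $Y$ be the blowup of $X$ along $C$. Serre duality shows that the exceptional surfaces do not survive a general deformation of $Y$. The anticanonical models of the deformed threefolds therefore have isolated singularities. They are still singular, since a smooth $V_{22}$ has Picard rank one.

Third, a smooth $V_{22}$ has $b_3=0$. The Milnor fiber of an isolated singularity of a degeneration then has zero intersection form, so the singularity is a node. By a theorem of Friedman and Namikawa, we can smooth all the nodes but one.

\subsection{History and prior work}

\subsubsection{The original proof}

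The only earlier proof of Theorem \ref{thm:main} known to us is that of \cite{KLPZ26}, whose methods have since been applied in \cite{CKSZ26}. It extends Beauville's theorem \cite{Bea04} to singular weak Fano--K3 pairs, and combines this with moduli of lattice-polarized K3 surfaces and the reconstruction theorem of \cite{BKM25}. It must also allow for a deformation of $X$ into one of the Mori--Mukai families 2.15, 2.16 and 3.6. This requires a description of the K-semistable limits of the first two families and a separate argument for the third. None of these ingredients enters our proof of Theorem \ref{thm:main}.

Both proofs start from Liu's bound on singularities \cite{Liu25}, use \cite{Nam97,Min01}, and count the components by \cite{Pro16,DK25}. We take from \cite{KLPZ26} the idea of deforming the blowup of the singular curve. Propositions \ref{prop:very-ample} and \ref{prop:line} are the volume $22$ cases of \cite[Theorems 3.1 and 3.11]{KLPZ26}. We prove them in full, using the same destabilizing divisors, with one lemma settling the borderline case of both. No result of \cite{KLPZ26} is assumed.

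\subsubsection{Sources of the methods}

Unobstructedness for terminal Gorenstein Fano threefolds is due to Namikawa \cite{Nam97}; see \cite{Ten26} for isolated singularities in higher dimension. Our proof of Theorem \ref{thm:unobstructed} uses a vanishing theorem of Greb, Kebekus and Peternell \cite{GKP14}. This was already applied in \cite[Appendix B]{KLPZ26} to one family of $V_{22}$ singular along a rational cubic.

The second step is the Fano analogue of Wilson's result that a ruled surface over a curve of positive genus does not survive a general deformation of a Calabi--Yau threefold; see \cite[\S4]{Wil92} and \cite[\S1]{Gro97}. The third step uses only classical facts about Milnor lattices. In Section \ref{sec:pairs}, the description of the kernel of $d\Phi$ goes back to Beauville \cite{Bea04}. The Brill--Noether argument is in substance Mukai's \cite{Muk02}, and also appears in \cite{BKM25,KLPZ26}.

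\subsection{Conventions and notations}

\begin{itemize}
\item The ground field is $\bC$, and a \emph{node} is an ordinary double point.
\item A \emph{Fano} (resp.\ \emph{weak Fano}) \emph{threefold} is a projective threefold $X$ with Gorenstein canonical singularities and $-K_X$ ample (resp.\ nef and big). A \emph{$\bQ$-Fano threefold} may have arbitrary klt singularities. The \emph{volume} is $(-K_X)^3$.
\item We write $H$ for $-K_X$ and for its pullback to a birational model.
\item $\Omega^1_X$ is the sheaf of K\"ahler differentials, and $\Omega_X^{[1]}$ is its double dual.
\end{itemize}

\section{Preliminaries}

\subsection{Geometry of Fano threefolds}

A \emph{smooth $V_{22}$} is a smooth Fano threefold of volume $22$ with Picard group $\bZ H$. It has $b_3=0$, and such threefolds form an irreducible moduli stack of dimension $6$; see \cite{IP99}.

On a weak Fano threefold, Kawamata--Viehweg vanishing gives $H^j(mH)=0$ for $j>0$ and $m\ge0$. If the volume is $22$, then $h^0(H)=14$ by Riemann--Roch.

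\begin{thm}[\cite{Rei83,SD74}]\label{thm:elephant}
Let $X$ be a Fano threefold of volume $22$. A general $S\in|H|$ is an ADE K3 surface. Either the ring $\bigoplus_m H^0(S,mH|_S)$ is generated in degree one, or $|H|_S|$ maps $S$ onto a surface of degree $11$ or a curve of degree $12$ in $\bP^{12}$.
\end{thm}

\begin{thm}\label{thm:terminal}
Let $Y$ be a weak Fano threefold with terminal singularities.
\begin{enumerate}
\item \textup{(\cite[Main Theorem (1)]{Min01})} The Kuranishi space $\Def(Y)$ is smooth.
\item \textup{(\cite[Proposition 4 and its proof]{Nam97}, after \cite{Fri86})} If $Y$ is Fano and has only nodes, then $H^2(Y,T_Y)=0$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Proposition 4.3]{GKP14}}]\label{thm:GKP}
If $L$ is an ample line bundle on a projective klt threefold $X$, then $H^1(X,\Omega_X^{[1]}\otimes L^{-1})=0$.
\end{thm}

\begin{lem}\label{lem:volume}
Let $A$ and $D$ be Cartier divisors on a normal projective threefold. Assume that $A$ is nef and big, $|D|\neq\emptyset$, and $A^2\cdot D\ne0$. Then
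\[
\int_0^1\vol\big((1-t)A+tD\big)\,dt\ >\ \tfrac14A^3 .
\]
\end{lem}

\begin{proof}
The integrand is at least $(1-t)^3A^3$. By \cite[Theorem A]{BFJ09}, the derivative of $\vol(A+sD)$ at $s=0$ is $3A^2\cdot D>0$. So the inequality is strict for small $t>0$.
\end{proof}

\subsection{K-stability and K-moduli}

Let $X$ be a $\bQ$-Fano threefold and $F$ a prime divisor over $X$, with log discrepancy $A_X(F)$. Put
\[
S_X(F)=\frac1{H^3}\int_0^\infty\vol(H-tF)\,dt,\qquad \beta_X(F)=A_X(F)-S_X(F).
\]
By the valuative criterion, $X$ is K-semistable (resp.\ K-stable) exactly when $\beta_X(F)\ge0$ (resp.\ $>0$) for all $F$. The same holds for log Fano pairs. K-semistability is open in families, and $\cM^\K_{3,22}$ is an Artin stack of finite type. We refer to \cite{Xu25} for these facts. All small deformations of a Gorenstein variety are Gorenstein, so $\Def(X)$ is a versal space for the stack at a Gorenstein point $X$.

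\begin{thm}[{\cite[Theorem 1.2]{Pro16}, \cite[Theorem 1.1]{DK25}}]\label{thm:four}
The $V_{22}$ with exactly one node form four distinct irreducible families of dimension $5$, called types \textup{I--IV}. A general member of each is K-polystable. According to the type, one small resolution is the blowup of a smooth rational curve on $\bP^3$, on a smooth quadric, or on the smooth quintic del Pezzo threefold, or it is a $\bP^1$-bundle over $\bP^2$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{Liu25}}]\label{thm:Liu}
Let $X$ be a K-semistable $\bQ$-Fano threefold of volume at least $22$ which is Gorenstein or $\bQ$-Gorenstein smoothable. Then each singular point of $X$ is an isolated $cA_1$ or $cA_2$ point, or is analytically of one of the forms
\[
A_\infty\colon\ x^2+y^2+z^2=0,\qquad D_\infty\colon\ x^2+y^2+wz^2=0\qquad\text{in }\bC^4_{x,y,z,w}.
\]
In particular $X$ has hypersurface singularities, and so is Gorenstein.
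\end{thm}

\begin{notn}\label{notn}
For $X$ as in Theorem \ref{thm:Liu}, the non-isolated singular points form a smooth curve $C=\bigsqcup C_i$, possibly empty. Let $Y\to X$ be the blowup of $C$, with exceptional divisor $E=\bigsqcup E_i$.

Locally over $C$, the surface $E$ is given in $\bP^2_{x,y,z}\times\bC_w$ by the same equation as $X$. Hence $E_i$ is smooth and $E_i\to C_i$ is a conic bundle, whose fiber $f$ satisfies $E_i\cdot f=-2$. As $E$ is Cartier, $Y$ is smooth along $E$. Adjunction gives $-K_Y=H$. So $Y$ is a terminal weak Fano threefold, and $A_X(E_i)=1$.
\end{notn}

\section{Deformations of Fano threefolds of volume $22$}

Throughout this section $X$ is a K-semistable Fano threefold of volume $22$, and we use Notation \ref{notn}. We show that:
\begin{itemize}
\item (Proposition \ref{prop:line}) no $C_i$ is a line;
\item (Theorem \ref{thm:unobstructed}) the deformations of $X$ are unobstructed;
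\item (Theorem \ref{thm:isolate}) if $X\in\cM^\K$ and $C\ne\emptyset$, then $X$ deforms to a singular threefold with isolated singularities.
\end{itemize}

\subsection{Very ampleness and singular lines}

A stronger form of the first statement is proved in \cite{ACD+}.

\begin{prop}\label{prop:very-ample}
The divisor $H$ is very ample.
\end{prop}

\begin{proof}
Let $S\in|H|$ be general. Since $H^1(X,mH)=0$, the section ring of $H|_S$ is the quotient of that of $H$ by the equation of $S$. If the former is generated in degree one, so is the latter, and we are done.

Otherwise, let $W\subset\bP^{13}$ be the image of $X$ under $|H|$. Its general hyperplane section is the image of $S$. By Theorem \ref{thm:elephant}, $W$ is a threefold of degree $11$ or a surface of degree $12$, so it has minimal degree. By \cite{EH87}, it is the birational image of a scroll $\bP\big(\bigoplus_{j=1}^n\cO_{\bP^1}(a_j)\big)$ under its tautological system, with $n\le3$ and $\sum a_j\ge11$. Some $a_j$ is therefore at least $4$.

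Take a resolution of $X$ that maps to the scroll, and let $F$ be a component of a general fiber of the induced map to $\bP^1$. Then $A_X(F)=1$, and $D=H-4F$ is linearly equivalent to an effective divisor. Moreover $H^2\cdot D=22-4H^2\cdot F\neq0$. Lemma \ref{lem:volume} gives
\[
S_X(F)\ \ge\ \frac4{22}\int_0^1\vol\big((1-t)H+tD\big)\,dt\ >\ 1,
\]
which contradicts K-semistability.
\end{proof}

\begin{prop}\label{prop:line}
One has $H\cdot C_i\ge2$ for every $i$.
\end{prop}

\begin{proof}
Suppose that $H\cdot C_i=1$, so that $C_i$ is a line in $\bP^{13}$. Put $A=H-E_i$ and $D=H-2E_i$. The hyperplanes containing $C_i$ show that $|A|$ is free and $h^0(A)\ge12$.

By adjunction $A|_{E_i}=-K_{E_i}$. As $E_i$ is a conic bundle over $\bP^1$, the number $e=K_{E_i}^2$ is at most $8$. A general member of the free system $|-K_{E_i}|$ is smooth, and it is connected because $h^1(K_{E_i})=0$. It is thus an elliptic curve on which $A$ has degree $e$. Restricting to it gives $h^0(A|_{E_i})\le9<12$, so $|D|\ne\emptyset$.

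From $H^2\cdot E_i=0$, $H\cdot A\cdot E_i=2$ and $A^2\cdot E_i=e$ we obtain
\[
H^2\cdot A=22,\qquad H\cdot A^2=20,\qquad A^3=20-e\ge12,\qquad A^2\cdot D=20-2e>0.
\]
Lemma \ref{lem:volume} now yields
\begin{align*}
22\,S_X(E_i)\ &\ge\ \int_0^1\big((1-t)H+tA\big)^3dt+\int_0^1\vol\big((1-t)A+tD\big)\,dt\\
&>\ \tfrac14\big(22+22+20+A^3\big)+\tfrac14A^3\ \ge\ 22 .
\end{align*}
Since $A_X(E_i)=1$, this contradicts K-semistability.
\end{proof}

\subsection{Unobstructedness}

Theorem \ref{thm:GKP} concerns reflexive forms, whereas obstructions are computed with K\"ahler forms. The next lemma controls the difference.

\begin{lem}\label{lem:Q}
The map $\Omega^1_X\to\Omega_X^{[1]}$ is injective, and its cokernel $\cQ$ embeds into $T_C\otimes\omega_X$. In particular $\Omega^1_X$ is reflexive if $C=\emptyset$.
\end{lem}

\begin{proof}
Since $X$ has hypersurface singularities, there are local resolutions
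\[
0\longrightarrow\cO_X\longrightarrow\cO_X^{\oplus4}\longrightarrow\Omega^1_X\longrightarrow0.
\]
So $\Omega^1_X$ has depth at least $1$ at points of codimension two, and depth at least $2$ at closed points. As $X$ is smooth in codimension one, $\Omega^1_X$ is torsion free, which proves injectivity. For a closed point $x$ we also get $H^0_x(\cQ)\subset H^1_x(\Omega^1_X)=0$. Thus $\cQ$ has no nonzero subsheaf with finite support.

Let $\alpha$ and $\gamma$ be local sections of $\Omega_X^{[1]}$ and $\Omega^1_X$ respectively. Then $d\alpha\wedge\gamma$ is a regular $3$-form on the smooth locus, that is, a section of the line bundle $\omega_X$. Define
\[
\langle\alpha,\gamma\rangle=(d\alpha\wedge\gamma)|_C\ \in\ \omega_X|_C.
\]
Near an $A_\infty$ point, $X$ is the quotient of $\bC^3_{u,v,w}$ by $(u,v,w)\mapsto(-u,-v,w)$, the curve $C$ is $\{u=v=0\}$, and reflexive forms are invariant forms. Write
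\[
\alpha=a\,du+b\,dv+c\,dw,\qquad \gamma=a'du+b'dv+c'dw.
\]
The functions $a,b,a',b'$ are odd in $(u,v)$, so they vanish on $C$. Hence
\[
\langle\alpha,\gamma\rangle=\big((\partial_ub-\partial_va)\,c'\big)\big|_C\ du\wedge dv\wedge dw .
\]
This expression is $\cO_X$-linear in $\alpha$, again because $a$ and $b$ vanish on $C$. It depends on $\gamma$ only through the restriction $c'dw\in\Omega^1_C$. These two properties hold on a dense open subset of $C$. As $\omega_X|_C$ is torsion free, they hold on all of $C$. The pairing thus defines an $\cO_X$-linear map $\Omega_X^{[1]}\to T_C\otimes\omega_X$. It kills $\Omega^1_X$, which is generated by closed forms, and so induces
\[
\lambda\colon\cQ\longrightarrow T_C\otimes\omega_X .
\]

At an $A_\infty$ point, $\Omega^1_X$ is generated by $dw$, $u\,du$, $v\,dv$ and $d(uv)$. So $\cQ$ is generated by $\theta=u\,dv-v\,du$. The identities
\[
u^2\theta=u^2d(uv)-uv\,d(u^2),\quad 2uv\,\theta=u^2d(v^2)-v^2d(u^2),\quad v^2\theta=uv\,d(v^2)-v^2d(uv)
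\]
show that the ideal of $C$ annihilates $\cQ$ there. Since $\langle\theta,dw\rangle=2\,du\wedge dv\wedge dw$, the map $\lambda$ is an isomorphism at every $A_\infty$ point. The remaining singular points are finite in number. So $\ker\lambda$ has finite support, and is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unobstructed}]
Lemma \ref{lem:Q} gives an exact sequence
\[
H^0(X,\cQ\otimes\omega_X)\longrightarrow H^1(X,\Omega^1_X\otimes\omega_X)\longrightarrow H^1(X,\Omega_X^{[1]}\otimes\omega_X).
\]
The right term is zero by Theorem \ref{thm:GKP}. The left term is contained in $H^0(C,T_C\otimes\omega_X^2)$. This is zero as well, because by Proposition \ref{prop:line}
\[
\deg\big(T_{C_i}\otimes\omega_X^2\big)=2-2g(C_i)-2H\cdot C_i<0.
\]
So the middle term vanishes, and so does its Serre dual $\Ext^2(\Omega^1_X,\cO_X)$. As $X$ is a reduced local complete intersection, this group is an obstruction space for $X$; see \cite[\S2.4]{Ser06}. Thus $\Def(X)$ is smooth.

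By Theorem \ref{thm:Liu}, this applies to every $X\in\cM^\K$. So $\cM^\K_{3,22}$ is smooth along its irreducible component $\cM^\K$, which is therefore a connected component.
\end{proof}

\subsection{Non-isolated singularities}

\begin{thm}\label{thm:isolate}
Let $X\in\cM^\K$ with $C\neq\emptyset$. Then $X$ is a limit of members of $\cM^\K$ whose singular locus is finite and nonempty.
\end{thm}

A first-order deformation $\xi\in\Ext^1(\Omega^1_Y,\cO_Y)$ is given near $E$ by a cocycle of vector fields $\xi_{jk}$. Let $D$ be an effective divisor supported on $E$, with local equations $s_j$. The obstruction to extending $D$ along $\xi$ is the class
\begin{equation}\label{eq:ob}
\ob_D(\xi)=\big\{\xi_{jk}(s_j)/s_j\big\}\ \in\ H^1\big(\cO_Y(D)/\cO_Y\big).
\end{equation}

\begin{lem}\label{lem:ob}
For general $\xi$, one has $\ob_{mE_i}(\xi)\neq0$ for all $i$ and all $m\ge1$.
\end{lem}

\begin{proof}
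By \eqref{eq:ob}, $\ob_{mE_i}(\xi)$ is $m$ times the image of $\ob_{E_i}(\xi)$ under
\[
H^1\big(\cO_Y(E_i)/\cO_Y\big)\longrightarrow H^1\big(\cO_Y(mE_i)/\cO_Y\big).
\]
This map is injective. Indeed, $\cO_Y(mE_i)/\cO_Y(E_i)$ is filtered by the sheaves $\cO_{E_i}(nE_i)$ with $2\le n\le m$, and these have no sections because $E_i\cdot f<0$. So it suffices to show that each linear map $\ob_{E_i}$ is nonzero. Fix $i$, and write $p\colon E\to C$ for $E_i\to C_i$ in the rest of this proof.

Consider the residue sequence
\[
0\longrightarrow\Omega^1_Y\longrightarrow\Omega^1_Y(\log E)\longrightarrow\cO_E\longrightarrow0 .
\]
Dualizing it near $E$ gives the projection $T_Y\to\cO_E(E)$ onto the normal bundle. Hence $\ob_E$ is, up to sign, the connecting map
\[
\Ext^1(\Omega^1_Y,\cO_Y)\longrightarrow\Ext^2(\cO_E,\cO_Y)=H^1(E,\cO_E(E)).
\]
Its Serre dual is the connecting map
\[
\partial\colon H^1(E,\omega_Y|_E)\longrightarrow H^2(Y,\Omega^1_Y\otimes\omega_Y).
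\]
The residue $1$ lifts locally to $d\log s_j$, and the differences $d\log(s_j/s_k)$ represent $c_1(\cO_Y(E))$. Therefore the image of $\partial\eta$ in $H^2(E,\Omega^1_E\otimes\omega_Y)$ is $\pm c_1(\cO_E(E))\cup\eta$.

Now $\omega_Y|_E=p^*\cO_C(-H)$, and by Proposition \ref{prop:line}
\[
h^0(C,\omega_C(H))=g(C)-1+H\cdot C>0.
\]
By duality on $C$, we can choose $\sigma\in H^0(C,\omega_C(H))$ and $\tau\in H^1(C,\cO_C(-H))$ whose product is the class of a point. The product of $p^*\sigma$ and $p^*\tau$ is then the class of a fiber $f$. In $H^2(E,\omega_E)=\bC$ we find
\[
p^*\sigma\wedge\partial(p^*\tau)|_E=\pm E\cdot f=\mp2 .
\]
Thus $\partial\ne0$, and so $\ob_E\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isolate}]
Choose $\xi$ as in Lemma \ref{lem:ob}. By Theorem \ref{thm:terminal}(1), it extends to a formal one-parameter deformation of $Y$. All line bundles on $Y$ extend with it, since $H^2(Y,\cO_Y)=0$. Grothendieck existence and Artin approximation then give a flat projective family $\sY\to T$ over a smooth pointed curve $(T,0)$, with central fiber $Y$ and Kodaira--Spencer class $\xi$, together with a line bundle $\sL$ extending $\cO_Y(E)$. We shrink $T$ around $0$ as needed.

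The fibers $Y_t$ have isolated cDV singularities. Sections of multiples of $H$ extend from $Y$ by vanishing, so $-K_{\sY/T}$ is relatively semiample and each $Y_t$ is weak Fano. By vanishing on the fibers, the relative anticanonical model $\nu\colon\sY\to\sX$ commutes with base change. Thus $\sX\to T$ is flat, its fiber $X_t$ is the anticanonical model of $Y_t$, and $X_0=X$. Openness of K-semistability and Theorem \ref{thm:unobstructed} give $X_t\in\cM^\K$.

We claim that $\nu_t\colon Y_t\to X_t$ is small for general $t$. Otherwise, the closed set on which $\nu$ is not quasi-finite contains a prime divisor $\sD$ dominating $T$. The set $\sD\cap Y$ is nonempty and lies in $E$, along which $\sY$ is smooth. So $\sD$ is Cartier near $Y$, and $\sD|_Y=\sum m_iE_i$ with some $m_i>0$. As the $E_i$ are disjoint, this $m_iE_i$ extends along $\xi$, contrary to Lemma \ref{lem:ob}. The claim follows, and it shows that a general $X_t$ has finitely many singular points.

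Suppose that such an $X_t$ is smooth. Then it is a smooth $V_{22}$ and the small morphism $\nu_t$ is an isomorphism. So $\sL_t$ is a multiple of $K_{Y_t}$. This is incompatible with
\[
K_{Y_t}^2\cdot\sL_t=H^2\cdot E=0,\qquad -K_{Y_t}\cdot\sL_t^2=H\cdot E^2=-2H\cdot C\neq0.\qedhere
\]
\end{proof}

\section{Boundary components of K-moduli of $V_{22}$}

\subsection{Nodality of isolated singularities}

\begin{prop}\label{prop:nodal}
Every isolated singular point $x$ of a member $X$ of $\cM^\K$ is a node.
\end{prop}

\begin{proof}
By Theorem \ref{thm:Liu}, $x$ is a hypersurface singularity, so all its smoothings have the same Milnor fiber $M$. A smoothing of $X$ therefore embeds $M$ as an open subset of a smooth $V_{22}$. Open embeddings preserve intersection numbers of compact cycles, and a smooth $V_{22}$ has $b_3=0$. So the intersection form on $H_3(M,\bZ)$ is zero.

On the other hand, the Dynkin diagram of an isolated hypersurface singularity is connected, by a theorem of Gabrielov and Lazzeri; see \cite[Chapter 3]{AGV88}. Its vertices are the members of a distinguished basis of $H_3(M,\bZ)$, and two are joined when their intersection number is nonzero. In our case there are no edges, so there is only one vertex. The Milnor number is thus $1$, and $x$ is a node.
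\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The last assertion follows from Proposition \ref{prop:nodal}. Let $\Delta\subset\cM^\K$ be the closed locus of singular members. By Theorem \ref{thm:isolate} and Proposition \ref{prop:nodal}, the nodal members are dense in $\Delta$.

Let $X\in\Delta$ be nodal, with nodes $x_1,\dots,x_k$. By Theorem \ref{thm:unobstructed}, $\Def(X)$ is smooth and is a versal space for $\cM^\K$. By Theorem \ref{thm:terminal}(2), the map
\[
\Def(X)\longrightarrow\prod_{j=1}^k\Def(X,x_j)\simeq(\bC^k,0)
\]
is surjective on tangent spaces, and hence smooth. The singular fibers lie exactly over the union of the coordinate hyperplanes. The one-nodal fibers lie over the points belonging to just one hyperplane. So the one-nodal locus is open and dense in $\Delta$, and has pure codimension one in $\cM^\K$.

It follows that $\Delta$ has pure codimension one, and that its irreducible components are the closures of those of the one-nodal locus. By Theorem \ref{thm:four}, there is exactly one of these for each of the types I--IV.
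\end{proof}

\section{Open immersion of the forgetful map}\label{sec:pairs}

We now deduce Theorem \ref{thm:pairs} from Theorem \ref{thm:main}. The stack $\cF_{22}$ is smooth, irreducible, separated and Deligne--Mumford of dimension $19$; see \cite{Huy16}. A surface $(S,L)\in\cF_{22}$ is \emph{Brill--Noether general} if $h^0(M)h^0(N)\le12$ whenever $L=M+N$ with $M,N$ nonzero classes on the minimal resolution. We use the following facts, none of which was needed above.

\begin{enumerate}
\item[(a)] A general smooth $V_{22}$ has finite automorphism group \cite{Pro90}. On any smooth $V_{22}$, a very general member of $|H|$ has Picard group $\bZ H$ \cite{RS09}.
\item[(b)] Let $(S,L)\in\cF_{22}$ be smooth with $\Pic(S)=\bZ L$. Then $\Aut(S)$ is trivial \cite[Corollary 15.2.12]{Huy16}. Up to isomorphism of pairs, $S$ is an anticanonical divisor of a unique smooth $V_{22}$ \cite[Theorems 1.1 and 1.3]{BKM25}.
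\item[(c)] For $(S,L)$ as in (b), every line bundle $B$ on a smooth curve in $|L|$ satisfies $h^0(B)h^1(B)\le12$ \cite[Corollary 1.4]{Laz86}.
\end{enumerate}

Write $\cP=\cP^{\K,\ADE}$. It is open in a $\bP^{13}$-bundle over $\cM^\K$, so it is smooth and irreducible of dimension $19$. Each $(X,S)\in\cP$ is plt by inversion of adjunction, and $\beta_X(S)=\frac34$. Hence
\[
\beta_{X,\frac12S}(F)=\tfrac12\beta_X(F)+\tfrac12A_{X,S}(F)>0
\]
for every prime divisor $F$ over $X$. So $(X,\frac12S)$ is K-stable. K-stable pairs have finite automorphism groups, and an isomorphism between two families of them over a punctured curve extends across the puncture \cite{BX19}. Thus $\cP$ is a separated Deligne--Mumford stack.

\begin{lem}\label{lem:etale}
The morphism $\Phi$ is \'etale.
\end{lem}

\begin{proof}
Both stacks are smooth of dimension $19$, so $\Phi$ fails to be \'etale exactly on the zero locus of $\det d\Phi$. By Theorem \ref{thm:main}, $X$ is smooth or one-nodal outside a closed subset of codimension at least two in $\cP$. It is therefore enough to show that $d\Phi$ is injective at $(X,S)$ for such $X$.

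We first check that $H^2(X,\Omega^1_X)=0$. For smooth $X$ this follows from $b_3=0$. For one-nodal $X$, let $\pi\colon Z\to X$ be the small resolution in Theorem \ref{thm:four}, with exceptional curve $\ell$. Its description shows that $b_3(Z)=0$. Lemma \ref{lem:Q} gives $\pi_*\Omega^1_Z=\Omega^1_X$. As $\ell$ has normal bundle $\cO(-1)^{\oplus2}$, the theorem on formal functions gives $R^1\pi_*\Omega^1_Z=H^1(\ell,\Omega^1_\ell)$. In the Leray sequence
\[
H^1(Z,\Omega^1_Z)\longrightarrow H^1(\ell,\Omega^1_\ell)\longrightarrow H^2(X,\Omega^1_X)\longrightarrow H^2(Z,\Omega^1_Z)=0,
\]
the first map is nonzero on an ample class, and hence surjective. The vanishing follows.

Now let $(X',S')$ be a first-order deformation of $(X,S)$ with $\cO_{S'}\simeq\cO_S[\epsilon]$. The preimage of $\cO_S$ under $\cO_{X'}\to\cO_S[\epsilon]$ is a square-zero extension of $\cO_X$ by $\epsilon\,\cO_X(-S)\simeq\omega_X$. Such extensions are classified by
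\[
\Ext^1(\Omega^1_X,\omega_X)=H^2(X,\Omega^1_X)^\vee=0.
\]
So the extension splits, and a splitting trivializes the pair $(X',S')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Since $\Phi$ is \'etale and separated, its diagonal $\delta\colon\cP\to\cP\times_{\cF_{22}}\cP$ is finite and \'etale. Every connected component of the target has open image in $\cF_{22}$. We may thus compute the degree of $\delta$ over a very general $(S,L)$.

The group $\Aut(X)$ acts faithfully on $|H|$. So by (a), the pairs with $X$ smooth and $\Aut(X,S)$ trivial form a dense open subset of $\cP$. Its complement has dimension at most $18$, and therefore misses the fiber over $(S,L)$. By (b), any two pairs in this fiber are related by exactly one isomorphism, and it is compatible with their identifications with $(S,L)$. Hence $\delta$ has degree one. So $\Phi$ is an \'etale monomorphism, that is, an open immersion.

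It remains to describe the image. The four boundary components of $\cM^\K$ pull back to four prime divisors in $\cP$. For a general pair on one of them, $S$ avoids the node and lifts to the small resolution $Z$. An ample class on $Z$ restricts to a class on $S$ which, by the Hodge index theorem, is independent of $H$. The closures of the images of these divisors are thus Noether--Lefschetz divisors, namely those attached to types I--IV. By Theorem \ref{thm:main}, their union contains $\Phi(X,S)$ whenever $X$ is singular.

Finally let $X$ be smooth. Cut $S$ with a very general member of $|H|$. The result is a smooth curve $\Gamma$ avoiding the singular points of $S$, with $K_\Gamma=L|_\Gamma$. By (a), fact (c) applies to $\Gamma$. Suppose that $L=M+N$ on the minimal resolution of $S$, with $M$ and $N$ nonzero and effective. Then $h^0(M-\Gamma)=h^0(N-\Gamma)=0$, so
\[
h^0(M)\,h^0(N)\ \le\ h^0(M|_\Gamma)\,h^0(N|_\Gamma)\ =\ h^0(M|_\Gamma)\,h^1(M|_\Gamma)\ \le\ 12 .
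\]
Thus $(S,L)$ is Brill--Noether general.
\end{proof}

\end{document}
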